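\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[Pseudoeffective tangent bundles without symmetric tensors]{Fano manifolds with pseudoeffective tangent bundle and no symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a Fano manifold $X$ whose tangent bundle is pseudoeffective although $H^0(X,\Sym^mT_X)=0$ for all $m\geq 1$, so that non-vanishing fails for tangent bundles of Fano manifolds. It belongs to a class of Fano manifolds attached to finite sets of points in $\PP^2$, on which we determine all symmetric tensors. We also give a smooth rational threefold for which non-vanishing fails.
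\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\CC$, and projective bundles are taken in the sense of Grothendieck.

Let $X$ be a projective manifold. The regular functions on its cotangent bundle form the graded algebra of symmetric tensors
$$S(X)=\bigoplus_{m\geq 0}H^0(X,\Sym^mT_X).$$
We refer to \cite{BL} for its basic properties. The tangent bundle $T_X$ is called \emph{pseudoeffective} if the tautological class $\zeta$ on $\PP(T_X)$ is pseudoeffective \cite[Definition 1.1]{HLS}. This is the case whenever $S(X)\neq\CC$, and the non-vanishing problem for tangent bundles asks for the converse:
\begin{equation}\label{eq.nv}
T_X\text{ is pseudoeffective}\quad\Longrightarrow\quad H^0(X,\Sym^mT_X)\neq 0\text{ for some }m\geq 1.
\end{equation}
It is the counterpart of the conjecture of H\"oring and Peternell \cite{HP} on cotangent bundles, and it is discussed in the introductions of \cite{JLZ} and \cite{Seo}. The implication (\ref{eq.nv}) has been proved for
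\begin{itemize}
\item del Pezzo surfaces \cite[Theorem 1.2]{HLS};
\item smooth hypersurfaces of dimension at least two \cite[Theorem 1.4]{HLS};
\item del Pezzo threefolds, assumed general in degree two \cite[Theorem 1.5]{HLS};
\item non-uniruled surfaces \cite[Corollary 1.4]{JLZ}.
\end{itemize}

Some hypothesis on $X$ is needed, since (\ref{eq.nv}) fails on Mumford's ruled surface over a curve of genus at least two \cite[Chapter I, \S 10]{Har}. That example comes from a unitary representation of an infinite fundamental group. Fano manifolds are simply connected, and every pseudoeffective line bundle on them has an effective multiple, so they are the natural class in which to ask the question. As far as we know it was open for them, and also for rationally connected manifolds.

Our main result answers it in the negative. It is proved in Section 3.

\begin{theorem}\label{t.fano}
There is a Fano manifold $X$, of dimension $491$ and Picard number $22$, such that $T_X$ is pseudoeffective and
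$$H^0(X,\Sym^mT_X)=0\quad\text{for all }m\geq 1.$$
\end{theorem}

We deduce this from a construction which turns interpolation problems for plane curves into questions on symmetric tensors. For points $p_1,\ldots,p_k\in\PP^2$ and integers $r_1,\ldots,r_k$, let $I_m(r_1,\ldots,r_k)$ be the space of ternary forms of degree $m$ with multiplicity at least $r_i$ at $p_i$ for each $i$. The next theorem is the subject of Section 2.

\begin{theorem}\label{t.description}
Let $p_1,\ldots,p_k\in\PP^2$ be distinct points, no three of which are collinear, and let $a\geq 0$ be an integer. Put $n=k(a+1)+2$. Then there is a Fano manifold $X$, of dimension $2k(a+3)+11$ and Picard number $k+6$, with a base point free divisor $H$ such that for all $m\geq 0$ and $j\in\ZZ$
$$H^0(X,\Sym^mT_X\otimes\cO_X(jH))\simeq\bigoplus_{\substack{\beta\in\ZZ_{\geq 0}^n\\ |\beta|\leq am+j}}y^{\beta}\cdot I_m(m-\beta_1,\ldots,m-\beta_k).$$
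Here $y^\beta$ is a monomial in variables $y_1,\ldots,y_n$, and the isomorphisms respect multiplication.
\end{theorem}

Theorem \ref{t.fano} is the case of sixteen very general points and $a=12$, combined with a theorem of Nagata \cite{Nag}.

The idea of encoding points of a projective space in a vector bundle, by modifying the bundle along divisors, is due to Gonz\'alez, Hering, Payne and S\"u\ss\ \cite{GHPS}. They used it to produce toric vector bundles, including cotangent bundles, whose projectivizations are not Mori dream spaces. Tangent bundles of smooth projective toric varieties never behave in this way \cite[Theorem 5.8]{HS}. In our setting one has to place such a sheaf inside $T_X$, to remove all the other symmetric tensors, and to keep $-K_X$ ample. We obtain $X$ from a diagram
$$X\xrightarrow{\ \mu\ }M\times F\longrightarrow M\xrightarrow{\ q\ }\PP^{n}\times\PP^{n'},$$
where $q$ is a projective bundle, $F$ is a cubic hypersurface, and $\mu$ blows up $k+2$ centers of codimension two. The first $k$ centers record the points $p_i$. The last two move with the point of $F$, and we show that their effect on symmetric tensors is exactly to replace $T_M$ by $T_M(-B)$ for a prescribed divisor $B$ (Proposition \ref{p.moving}).

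If $-K_X$ is not required to be ample, a much smaller example exists.

\begin{theorem}\label{t.threefold}
There is a smooth projective rational threefold $W$ such that $T_W$ is pseudoeffective and $H^0(W,\Sym^mT_W)=0$ for all $m\geq 1$.
\end{theorem}

This is also proved in Section 3. At the end of that section we apply Theorem \ref{t.description} to nine points, and obtain a smooth family of Fano manifolds in which the Krull dimension of $S(X)$ jumps on a dense subset and the degrees of the generators are unbounded (Corollary \ref{c.nine}).

\section{Symmetric tensors on Fano manifolds attached to points in the plane}

To prove Theorem \ref{t.description} we regard sections of $\Sym^mT_X$ as functions on $T_X^*$ and follow them through blow-ups in local coordinates. We use the same letter for a divisor and for its pull-backs.

\subsection{Blow-ups along centers of codimension two}

\begin{notation}\label{n.blowup}
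Let $P$ be a projective manifold, and let $B_1,\ldots,B_r$, $C_1,\ldots,C_r$ be distinct prime divisors whose sum has simple normal crossings. Assume that each $Z_i=B_i\cap C_i$ is non-empty and irreducible. Let
$$\mu:X=\Bl_{Z_1}P\times_P\cdots\times_P\Bl_{Z_r}P\longrightarrow P.$$
Locally in the analytic topology, $\mu$ is a product of blow-ups of $\CC^2$ at the origin and an identity map. Hence $X$ is a projective manifold with exceptional prime divisors $E_1,\ldots,E_r$, and
$$K_X=\mu^*K_P+E_1+\cdots+E_r,\qquad \rho(X)=\rho(P)+r.$$
\end{notation}

\begin{lemma}\label{l.fano}
Let $G_1,\ldots,G_r$ be divisors on $P$ such that all $G_i-B_i$ and $G_i-C_i$ are nef and $-K_P-\sum G_i$ is ample. Then $X$ is a Fano manifold.
\end{lemma}

\begin{proof}
The nef bundle $\cO(G_i-B_i)\oplus\cO(G_i-C_i)$ surjects onto $\mathcal I_{Z_i}(G_i)$. This embeds $\Bl_{Z_i}P$ in its projectivization, and the tautological class restricts to $G_i-E_i$. So $\sum(G_i-E_i)$ is nef and $\mu$-ample. Adding to it the pull-back of the ample divisor $-K_P-\sum G_i$ gives an ample divisor, which is $-K_X$.
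\end{proof}

Let $\mathcal L$ be a line bundle on $P$. We say that a section of $\Sym^mT_P\otimes\mathcal L$ \emph{lifts over $Z_i$} if the induced rational section of $\Sym^mT_X\otimes\mu^*\mathcal L$ has no pole along $E_i$. Since the centers have codimension two, $H^0(X,\Sym^mT_X\otimes\mu^*\mathcal L)$ is the space of sections on $P$ which lift over every $Z_i$. The condition for $Z_i$ can be tested on $\Bl_{Z_i}P$, over a neighborhood of any one point of $Z_i$. For quadratic tensors on surfaces, computations of the following kind appear in \cite[Lemma 4.7]{HIM} and \cite[Lemma 2.4]{KL}.

\begin{lemma}\label{l.lift}
Let $(s,c,w_1,w_2,\ldots)$ be local coordinates on $P$ in which $Z=Z_i$ is given by $s=c=0$, and let $\sigma$ be a local section of $\Sym^mT_P$.
\begin{itemize}
\item[(a)] Suppose that $\sigma=s^l\tau$ with $\tau$ holomorphic. If $l\geq m$, then $\sigma$ lifts over $Z$. If $l<m$ and $\tau$ is not identically zero on the conormal bundle of $Z$, then $\sigma$ does not lift.
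\item[(b)] Suppose that $\sigma=\sum_l\sigma_l\,\partial_c^{\,l}$, where each $\sigma_l$ is a polynomial in the $\partial_{w_\nu}$ with coefficients depending only on $(s,w)$. Then $\sigma$ lifts over $Z$ if and only if $s^l$ divides $\sigma_l$ for every $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the chart $(s,t,w)$ of the blow-up with $c=st$, in which the exceptional divisor is $s=0$. If $D_s,D_t,D_{w_\nu}$ are its coordinate vector fields, then
$$\partial_s=D_s-\frac{t}{s}D_t,\qquad \partial_c=\frac1sD_t,\qquad\partial_{w_\nu}=D_{w_\nu}.$$
Thus $s^m\tau$ is holomorphic on the chart, and its value along $s=0$ is
$$\tau_{(0,0,w)}(dc-t\,ds)\cdot D_t^m.$$
The multiples of the covectors $dc-t\,ds$ are dense in the conormal bundle, so (a) follows. In (b) we get $\sigma=\sum_l s^{-l}\sigma_lD_t^l$, which proves the assertion.
\end{proof}

\subsection{Construction of $X$}

\begin{notation}\label{n.M}
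Let $p_1,\ldots,p_k$, $a$ and $n$ be as in Theorem \ref{t.description}, and put $n'=k+2$. Let
$$Y=\PP^n_{y_0,\ldots,y_n}\times\PP^{n'}_{y'_0,\ldots,y'_{n'}},$$
with hyperplane classes $H$ and $H'$, and let $A=aH+H'$. Define
$$V=\cO_Y^{\oplus 3}\oplus\cO_Y(A)^{\oplus k},\qquad q:M=\PP(V)\longrightarrow Y,$$
and let $\xi$ be the tautological class. The summands of $V$ give fiber coordinates
$$x_0,x_1,x_2\in H^0(M,\xi),\qquad z_1,\ldots,z_k\in H^0(M,\xi-A).$$
The variety $M$ is smooth and toric, of dimension
$$d=n+n'+k+2=k(a+3)+6.$$
The classes $\xi$, $H$, $H'$ are nef. Their sum $G=\xi+H+H'$ is ample, and hence very ample.

Let $F\subset\PP^d$ be a smooth cubic hypersurface with hyperplane class $H_F$, and set $P=M\times F$.
\end{notation}

Write $p_i=(p_{i0}:p_{i1}:p_{i2})$ and $h_i=p_{i0}x_0+p_{i1}x_1+p_{i2}x_2$. For $1\leq i\leq k$ we choose $g_{i1},\ldots,g_{ik}\in H^0(Y,A)$ and define divisors on $M$ by
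$$B_i=\{y_i=0\},\qquad C_i=\{c_i=0\},\qquad c_i=h_i+\sum_{\nu=1}^k g_{i\nu}z_\nu\in H^0(M,\xi).$$
We also put
$$B_{k+1}=\{y'_0=0\},\qquad B_{k+2}=\{z_1=0\}.$$
All these divisors are pulled back to $P$. Finally, for $i=k+1,k+2$ we define a divisor on $P$ by
$$C_i=\{c_i=0\},\qquad c_i\in H^0(M,G)\otimes H^0(F,H_F).$$

For $i\in\{k+1,k+2\}$ and a point $b\in B_i\subset M$, let
$$J_b=\cO_M(G)\otimes\cO_{B_i,b}/\mathfrak m_b^2.$$
This space of $1$-jets along $B_i$ has dimension $d$. Taking the jet of $c_i$ at $b$ gives an element of $J_b\otimes H^0(F,H_F)$. We view it as a map
$$\phi_{i,b}:\widehat F\longrightarrow J_b$$
on the affine cone $\widehat F$ over $F$, given by $d$ linear forms. Fix one point $b_i\in B_i$ for each of these two values of $i$.

\begin{lemma}\label{l.general}
For a general choice of the $g_{i\nu}$ and of $c_{k+1},c_{k+2}$ the following hold.
\begin{itemize}
\item[(a)] The divisor $\sum_{i=1}^{k+2}(B_i+C_i)$ on $P$ has simple normal crossings.
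\item[(b)] For $i=k+1,k+2$ we have $\phi_{i,b_i}^{-1}(0)=\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both conditions are open, so it suffices to satisfy each of them. The $B_i$ are distinct toric divisors on $M$, so their sum has simple normal crossings. Let
$$\Sigma=\{z_1=\cdots=z_k=0\}=Y\times\PP^2\subset M.$$
For $i\leq k$, the linear system spanned by $h_i$ and the spaces $H^0(Y,A)z_\nu$ has no base point outside $\Sigma$, and its general member has the form $C_i$. By Bertini's theorem we can choose $C_1,\ldots,C_k$ one after another so that
$$B_1+\cdots+B_{k+2}+C_1+\cdots+C_k$$
has simple normal crossings on $M\setminus\Sigma$.

On $\Sigma$ we have $c_i=h_i$. Since no three of the $p_i$ are collinear, at most two of $C_1,\ldots,C_k$ pass through a given point of $\Sigma$, and the differentials of their equations are independent on the tangent space to the factor $\PP^2$. The differentials of the equations of those $B_i$ which pass through the point are independent, and they vanish on this tangent space. So the crossings are normal along $\Sigma$ as well. As $G+H_F$ is very ample on $P$, two more applications of Bertini's theorem give (a).

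The map $H^0(M,G)\to J_{b_i}$ is surjective because $G$ is very ample. So for general $c_i$ the components of $\phi_{i,b_i}$ are $d$ general linear forms. They have no common zero on $F$, which has dimension $d-1$. This is (b).
\end{proof}

Fix a choice satisfying (a) and (b). For $i\leq k$ the section $c_i$ of $V$ vanishes nowhere, so $Z_i=B_i\cap C_i$ is the product of $F$ with a projective bundle over $\{y_i=0\}\subset Y$. For $i>k$, the center $Z_i$ is a smooth ample divisor in $B_i\times F$. Thus all $Z_i$ are irreducible, and we define $\mu:X\to P$ by Notation \ref{n.blowup} with $r=k+2$.

\begin{proposition}\label{p.fano}
$X$ is a Fano manifold of dimension $2k(a+3)+11$ and Picard number $k+6$.
\end{proposition}

\begin{proof}
We have $\dim X=2d-1$ and $\rho(X)=4+(k+2)$. For $i\leq k$ we have $B_i\sim H$ and $C_i\sim\xi$, and we take $G_i=\xi+H$. For the last two centers we have
$$B_{k+1}\sim H',\qquad B_{k+2}\sim\xi-aH-H',$$
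and we take $G_i=G+H_F\sim C_i$. All $G_i-B_i$ and $G_i-C_i$ are then non-negative combinations of the nef classes $\xi,H,H',H_F$. From
$$-K_P=(k+3)\xi+(n+1-ka)H+(n'+1-k)H'+(d-2)H_F$$
and
$$\sum_{i=1}^{k+2}G_i=(k+2)(\xi+H)+2H'+2H_F$$
we get
$$-K_P-\sum_{i=1}^{k+2}G_i=\xi+H+H'+(d-4)H_F.$$
This divisor is ample, so Lemma \ref{l.fano} applies.
\end{proof}

\subsection{Description of the tensors which lift over the moving centers}

By \cite[Theorem 1.3]{HLS}, a smooth cubic hypersurface $F$ of dimension at least two satisfies $H^0(F,\Sym^lT_F)=0$ for all $l\geq 1$. The K\"unneth formula therefore gives
\begin{equation}\label{eq.kunneth}
H^0(P,\Sym^mT_P\otimes\cO(jH))=H^0(M,\Sym^mT_M\otimes\cO(jH)).
\end{equation}
In other words, these tensors depend only on the first factor of $T_P^*=T_M^*\times T_F^*$. The centers $Z_{k+1}$ and $Z_{k+2}$ do depend on $F$, and this has the following consequence.

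\begin{proposition}\label{p.moving}
Let $i\in\{k+1,k+2\}$. A section $\sigma$ in {\rm(\ref{eq.kunneth})} lifts over $Z_i$ if and only if it vanishes to order at least $m$ along $B_i$.
\end{proposition}

\begin{proof}
Assume $\sigma\neq 0$, and let $l$ be its order of vanishing along $B_i\subset M$. Locally $\sigma=s^l\tau$, where $s$ is an equation of $B_i$ and $\tau_b\neq 0$ for general $b\in B_i$. By Lemma \ref{l.lift}(a), it is enough to find one conormal vector of $Z_i$ on which $\tau$ is non-zero.

Since $F$ is proper, Lemma \ref{l.general}(b) implies that $\phi_{i,b}^{-1}(0)=\{0\}$ for general $b\in B_i$. Fix such a point with $\tau_b\neq 0$. The homogeneous map $\phi_{i,b}$ is then finite, and it is surjective because $\dim\widehat F=d=\dim J_b$.

Choose $\theta\in T^*_{M,b}$ such that $\tau_b(\theta)\neq 0$ and $\theta|_{T_bB_i}\neq 0$. Trivialize $\cO_M(G)$ near $b$. By surjectivity there is $f\in\widehat F$, necessarily non-zero, such that the function $c_i(\,\cdot\,,f)$ on $B_i$ vanishes at $b$ and has differential $\theta|_{T_bB_i}$ there. Hence $(b,[f])\in Z_i$. In a suitable trivialization, the component of $dc_i$ in $T^*_{M,b}$ at this point is $\theta+\lambda\,ds$ for some $\lambda\in\CC$. The covector $dc_i-\lambda\,ds$ is conormal to $Z_i$, and $\tau$ takes the value $\tau_b(\theta)\neq 0$ on it.
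\end{proof}

Let $U\subset M$ be the open set where $y_0$, $y'_0$ and $z_1$ do not vanish. Setting these three coordinates equal to $1$, we identify $U$ with the affine space with coordinates
$$y_1,\ldots,y_n,\quad y'_1,\ldots,y'_{n'},\quad z_2,\ldots,z_k,\quad x_0,x_1,x_2.$$

\begin{lemma}\label{l.translations}
The sections of $\Sym^mT_M\otimes\cO(jH)$ vanishing to order at least $m$ along $B_{k+1}$ and $B_{k+2}$ are exactly those given on $U$ by
\begin{equation}\label{eq.form}
\sigma=\sum_{|\beta|\leq am+j}y^\beta R_\beta(\partial_{x_0},\partial_{x_1},\partial_{x_2}),
\end{equation}
where the $R_\beta$ are arbitrary forms of degree $m$ with constant coefficients.
\end{lemma}

\begin{proof}
Since $B_{k+1}+B_{k+2}\sim\xi-aH$, we have to compute the sections of
$$\Sym^m(T_M(-\xi))\otimes\cO((am+j)H).$$
Put $Q=T_{M/Y}(-\xi)$. The relative Euler sequence gives, for $e\geq 0$,
$$0\to q^*\Sym^{e-1}V^*\otimes\cO(-\xi)\to q^*\Sym^eV^*\to\Sym^eQ\to 0,$$
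where the first term is zero if $e=0$. The fibers of $q$ are projective spaces of dimension at least two, so line bundles on them have no $H^1$. It follows that
$$q_*\Sym^eQ=\Sym^eV^*,\qquad q_*(\Sym^eQ\otimes\cO(-l\xi))=0\quad\text{for }l\geq 1.$$
The bundle $\Sym^m(T_M(-\xi))$ has a filtration with graded pieces
$$\Sym^{m-l}Q\otimes\cO(-l\xi)\otimes q^*\Sym^lT_Y,\qquad 0\leq l\leq m,$$
in which the piece with $l=0$ is a subbundle. So its direct image is $\Sym^mV^*$.

Now $V^*=\cO_Y^{\oplus 3}\oplus\cO_Y(-aH-H')^{\oplus k}$. Each summand of $\Sym^mV^*\otimes\cO((am+j)H)$ which involves the second term has negative degree on $\PP^{n'}$, and has no section. Our space is therefore
$$H^0(\PP^n,\cO(am+j))\otimes\Sym^m\CC^3.$$
The Euler sequence sends the basis of $\CC^3$ dual to $x_0,x_1,x_2$ to $\partial_{x_0},\partial_{x_1},\partial_{x_2}$. Thus $f\otimes R$ corresponds to the tensor $f(y)(y'_0z_1)^mR(\partial_{x_0},\partial_{x_1},\partial_{x_2})$, and restriction to $U$ gives (\ref{eq.form}).
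\end{proof}

\subsection{Description of $H^0(X,\Sym^mT_X)$}

\begin{lemma}\label{l.points}
Let $1\leq i\leq k$. The tensor {\rm(\ref{eq.form})} lifts over $Z_i$ if and only if
$$\mult_{p_i}R_\beta\geq m-\beta_i\quad\text{for all }\beta.$$
\end{lemma}

\begin{proof}
After a linear change of $x_0,x_1,x_2$, and the dual change of coordinates on the plane containing the $p_i$, we may assume that $p_i=(1:0:0)$. On $U$ we then have $c_i=x_0+\gamma$, where $\gamma$ does not involve $x_0,x_1,x_2$. In particular $Z_i$ meets $U\times F$, and we can use $c=c_i$ as a coordinate in place of $x_0$. In the new coordinates $\partial_{x_0}$ becomes $\partial_c$, while $\partial_{x_1}$ and $\partial_{x_2}$ are unchanged.

The coefficients of $\sigma$ depend only on $y$, so Lemma \ref{l.lift}(b) applies with $s=y_i$. It says that $\sigma$ lifts if and only if the coefficient of $\partial_{x_0}^{\,l}$ is divisible by $y_i^l$ for every $l$. Equivalently, each $R_\beta$ has degree at most $\beta_i$ in its first variable. For a form of degree $m$, this means that its multiplicity at $(1:0:0)$ is at least $m-\beta_i$.
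\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.description}]
Let $X$ be the Fano manifold of Proposition \ref{p.fano}. The sections of $\Sym^mT_X\otimes\cO_X(jH)$ are the sections in (\ref{eq.kunneth}) which lift over all the centers. By Proposition \ref{p.moving} and Lemma \ref{l.translations}, those which lift over $Z_{k+1}$ and $Z_{k+2}$ are the tensors (\ref{eq.form}). By Lemma \ref{l.points}, such a tensor lifts over $Z_1,\ldots,Z_k$ if and only if $R_\beta\in I_m(m-\beta_1,\ldots,m-\beta_k)$ for all $\beta$. The isomorphism is given by restriction to an open set, so it respects multiplication.
\end{proof}

\section{Failure of non-vanishing}

We keep the notation of Theorem \ref{t.description}. A non-zero form $R$ of degree $m$ belongs to $I_m(m-\beta_1,\ldots,m-\beta_k)$ exactly when $\beta_i\geq m-\mult_{p_i}R$ for all $i\leq k$, and these lower bounds are non-negative. Hence $H^0(X,\Sym^mT_X\otimes\cO_X(jH))\neq 0$ if and only if some non-zero form $R$ of degree $m$ satisfies
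\begin{equation}\label{eq.criterion}
\sum_{i=1}^k\mult_{p_i}R\geq(k-a)m-j.
\end{equation}

\subsection{Fano manifolds attached to sixteen points}

We use the following theorem of Nagata.

\begin{theorem}[{\cite[\S 3]{Nag}}]\label{t.nagata}
Let $p_1,\ldots,p_{16}\in\PP^2$ be very general points. Then every non-zero form $R$ of degree $m\geq 1$ satisfies $\sum_{i=1}^{16}\mult_{p_i}R<4m$.
\end{theorem}

In the other direction, for any sixteen points and any $l\geq 1$ we have
\begin{equation}\label{eq.count}
\dim I_{4l+1}(l,\ldots,l)\geq\binom{4l+3}{2}-16\binom{l+1}{2}=2l+3>0.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t.fano}]
Apply Theorem \ref{t.description} to sixteen very general points, with $a=12$. We get a Fano manifold $X$ of dimension $491$ and Picard number $22$, and $k-a=4$. By Theorem \ref{t.nagata}, the inequality (\ref{eq.criterion}) has no solution with $j=0$ and $m\geq 1$. So $H^0(X,\Sym^mT_X)=0$ for all $m\geq 1$.

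The forms in (\ref{eq.count}) satisfy (\ref{eq.criterion}) with $m=4l+1$ and $j=4$. Therefore
$$H^0(X,\Sym^{4l+1}T_X\otimes\cO_X(4H))\neq 0\quad\text{for all }l\geq 1.$$
Thus the class $\zeta+\frac{4}{4l+1}H$ on $\PP(T_X)$ is represented by an effective $\mathbb Q$-divisor for every $l$. Its limit $\zeta$ is pseudoeffective.
\end{proof}

\subsection{A rational threefold}

Let $S$ be the blow-up of $\PP^2$ at sixteen very general points. Let $\ell$ be the class of a line, let $e_1,\ldots,e_{16}$ be the exceptional curves, and put $L=4\ell-\sum e_i$. By (\ref{eq.count}), the divisor $lL+\ell$ is effective for every $l\geq 1$. On the other hand,
\begin{equation}\label{eq.L}
H^0(S,jL)=0\quad\text{for all }j\neq 0.
\end{equation}
This follows from Theorem \ref{t.nagata} if $j>0$, and from $L\cdot\ell>0$ if $j<0$.

\begin{lemma}\label{l.surface}
We have $H^0(S,\Sym^bT_S\otimes\cO_S(jL))=0$ for all $b\geq 1$ and $j\in\ZZ$.
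\end{lemma}

\begin{proof}
There are countably many pairs $(b,j)$. By semicontinuity it is enough to prove the vanishing for one set of sixteen distinct points, and we take the base points of a general pencil of quartics. Then $|L|$ defines a fibration $S\to\PP^1$ in stable curves of genus three, some of which are singular. The induced map to $\overline{M}_3$ is not constant. So for a general fiber $\Gamma$ the Kodaira--Spencer class $\kappa\in H^1(\Gamma,T_\Gamma)$, which is the class of
$$0\to T_\Gamma\to T_S|_\Gamma\to\cO_\Gamma\to 0,$$
is not zero. Since $L|_\Gamma$ is trivial, it suffices to show that $\Sym^bT_S|_\Gamma$ has no section.

This bundle has a filtration with graded pieces $T_\Gamma^{\otimes i}$, $0\leq i\leq b$, and only the quotient $\cO_\Gamma$ has sections. A non-zero section would therefore map to a non-zero constant. It would then split the quotient formed by the pieces $i=0$ and $i=1$. But that quotient is the extension of $\cO_\Gamma$ by $T_\Gamma$ with class $b\kappa\neq 0$.
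\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.threefold}]
We have $L^2=0$ and $K_S\cdot L=4$, so $\chi(S,L)=-1$. Hence $H^1(S,L)\neq 0$, and there is a non-split extension
\begin{equation}\label{eq.extension}
0\to\cO_S\to\mathcal E\to\cO_S(-L)\to 0.
\end{equation}
Let $\pi:W=\PP(\mathcal E)\to S$. This is a smooth rational threefold. Let $D\in|\cO_W(1)|$ be the section defined by the quotient $\cO_S(-L)$. Then
$$D|_D\sim -L,\qquad T_{W/S}\simeq\cO_W(2D+\pi^*L).$$
For every $l\geq 1$ the line subbundle $T_{W/S}^{\otimes l}\otimes\pi^*\cO_S(\ell)$ of $\Sym^lT_W\otimes\pi^*\cO_S(\ell)$ has a non-zero section. Passing to the limit as before, we see that $T_W$ is pseudoeffective.

Let $m\geq 1$. The bundle $\Sym^mT_W$ has a filtration with graded pieces
$$T_{W/S}^{\otimes(m-b)}\otimes\pi^*\Sym^bT_S,\qquad 0\leq b\leq m.$$
The direct image of $T_{W/S}^{\otimes(m-b)}$ is $\Sym^{2(m-b)}\mathcal E\otimes\cO_S((m-b)L)$, which is an iterated extension of line bundles $\cO_S(jL)$. By Lemma \ref{l.surface}, the pieces with $b\geq 1$ have no section.

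Suppose that the piece with $b=0$ has a non-zero section. Removing the component $D$ from its divisor, we get an effective divisor $\Delta\sim rD+m\pi^*L$ which does not contain $D$. Its restriction to $D$ is an effective divisor of class $(m-r)L$. By (\ref{eq.L}) we must have $r=m$, and then $\Delta\cap D=\emptyset$. So $\Delta$ lies in the affine line bundle $W\setminus D\to S$, where it is defined, locally on $S$, by a monic polynomial of degree $m$ in the fiber coordinate. The average of the $m$ roots is a regular section of $W\setminus D\to S$. Such a section splits (\ref{eq.extension}), which is a contradiction. Hence $H^0(W,\Sym^mT_W)=0$.
\end{proof}

\begin{remark}
The product of the manifold of Theorem \ref{t.fano} with a smooth cubic hypersurface of dimension at least two is again a Fano counterexample to (\ref{eq.nv}), so there is one in every dimension at least $493$. We have not tried to make the dimension small. Our constructions do not decide (\ref{eq.nv}) for rational surfaces, for Fano threefolds, for Fano manifolds of Picard number one, or for non-uniruled manifolds.
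\end{remark}

\subsection{Fano manifolds attached to nine points}

Theorem \ref{t.description} also shows that $S(X)$ need not vary in a constructible way in a family of Fano manifolds.

\begin{corollary}\label{c.nine}
There is a smooth projective family $\{X_t\}_{t\in T}$ of Fano manifolds of dimension $173$ over an irreducible base with the following properties.
\begin{itemize}
\item[(a)] For very general $t$, the algebra $S(X_t)$ is a polynomial ring on one generator of degree $3$.
\item[(b)] For every $l\geq 1$ there are points $t$ such that $S(X_t)$ is a polynomial ring on two generators of degrees $3$ and $3l$. These points, for all $l$ together, are Zariski dense in $T$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $k=9$ and $a=6$, and fix $F$, $b_{k+1}$ and $b_{k+2}$. Let $T$ be the set of data $(h_i,g_{i\nu},c_{k+1},c_{k+2})$ for which no three of the $p_i$ are collinear and conditions (a) and (b) of Lemma \ref{l.general} hold. It is open in an affine space. The divisors $B_i$ and $C_i$ have normal crossings relative to $T$, so the blow-ups form a smooth projective family. The map $T\to(\PP^2)^9$ is open, and by Lemma \ref{l.general} its image contains every configuration of distinct points with no three collinear.

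Suppose that the $p_i$ lie on a smooth cubic $\Gamma$. Let $\Lambda$ be the lattice of vectors $(m;r_1,\ldots,r_9)\in\ZZ^{10}$ with $\sum r_i=3m$. It contains the primitive vector $\delta=(3;1,\ldots,1)$. Consider
$$\psi:\Lambda\to\Pic^0(\Gamma),\qquad (m;r_1,\ldots,r_9)\mapsto\cO_\Gamma(m)\Bigl(-\sum r_ip_i\Bigr).$$
The map $\Gamma^9\to{\rm Hom}(\Lambda,\Pic^0(\Gamma))$ sending the points to $\psi$ is an isogeny, up to translation. Complete $\delta$ to a basis of $\Lambda$. We see that $\ker\psi=0$ for very general points, that $\ker\psi=\ZZ l\delta$ occurs for every $l\geq 1$, and that the configurations of the second kind, for all $l$ together, are dense in $\Gamma^9$. In both cases the points are distinct and no three are collinear, since otherwise $\ker\psi$ would contain a non-zero vector with $m=0$ or $m=1$.

Assume that $\ker\psi\subset\ZZ\delta$, and let $R\neq 0$ be a form of degree $m$ with $\sum\mult_{p_i}R\geq 3m$. Divide $R$ by the largest possible power of the equation of $\Gamma$, and apply B\'ezout's theorem to the quotient. We find that equality holds, and that the vector $(m;\mult_{p_1}R,\ldots,\mult_{p_9}R)$ lies in $\ZZ\delta+\ker\psi=\ZZ\delta$. So $m=3s$ for some $s$, all multiplicities are equal to $s$, and $R$ occurs in Theorem \ref{t.description}, for $j=0$, only with the monomial $(y_1\cdots y_9)^{2s}$. Let $S'$ be the blow-up of $\PP^2$ at the nine points, and denote the proper transform of the cubic again by $\Gamma$. Then
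$$S(X_t)\simeq\bigoplus_{s\geq 0}H^0(S',s\Gamma),$$
with the $s$-th summand in degree $3s$.

The normal bundle of $\Gamma$ in $S'$ is $\psi(\delta)$, so we have exact sequences
$$0\to\cO_{S'}((s-1)\Gamma)\to\cO_{S'}(s\Gamma)\to\psi(\delta)^{\otimes s}\to 0.$$
If $\psi(\delta)$ has infinite order, they show that the ring is generated by the equation of $\Gamma$. This proves (a). If $\psi(\delta)$ has order $l$, they give $H^1(S',s\Gamma)=0$ for $0\leq s<l$. Hence $\cO_{S'}(l\Gamma)$ has a section which vanishes nowhere on $\Gamma$. By the same sequences, this section and the equation of $\Gamma$ generate the ring freely. This proves (b).
\end{proof}

\begin{thebibliography}{GHPS}

\bibitem[BL]{BL} A. Beauville and J. Liu, \emph{The algebra of symmetric tensors on smooth projective varieties}, arXiv:2309.12888.

\bibitem[GHPS]{GHPS} J. Gonz\'alez, M. Hering, S. Payne and H. S\"u\ss, \emph{Cox rings and pseudoeffective cones of projectivized toric vector bundles}, Algebra Number Theory \textbf{6} (2012), 995--1017.

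\bibitem[Har]{Har} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem[HS]{HS} J. Hausen and H. S\"u\ss, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. \textbf{225} (2010), 977--1012.

\bibitem[HLS]{HLS} A. H\"oring, J. Liu and F. Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. London Math. Soc. \textbf{106} (2022), 27--59; arXiv:2003.09476.

\bibitem[HP]{HP} A. H\"oring and T. Peternell, \emph{A nonvanishing conjecture for cotangent bundles}, arXiv:2006.05225.

\bibitem[HIM]{HIM} G. Hosono, M. Iwai and S. Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, arXiv:1908.06421.

\bibitem[JLZ]{JLZ} J. Jia, Y. Lee and G. Zhong, \emph{Smooth projective surfaces with pseudo-effective tangent bundles}, arXiv:2302.10077.

\bibitem[KL]{KL} H. Kim and Y. Lee, \emph{Lagrangian fibration structure on the cotangent bundle of a del Pezzo surface of degree 4}, arXiv preprint, 2022.

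\bibitem[Nag]{Nag} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem[Seo]{Seo} H. Seo, \emph{A non-vanishing conjecture for cotangent bundles on elliptic surfaces}, arXiv:2406.07046.

\end{thebibliography}

\end{document}
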